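\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ex}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}

\title{The typical rank of Ulmer's elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\F_q$ be a finite field of characteristic~$p$. {\em Ulmer's elliptic curves} are the curves
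\[
E_d\colon\quad Y^2+XY=X^3-t^d \qquad (d\ge1)
\]
over $\F_q(t)$. We write $R_q(d)$ for the rank of $E_d(\F_q(t))$, and $o_q(e)$ for the multiplicative order of~$q$ modulo~$e$. Let $\cU_p$ be the set of divisors of the numbers $p^n+1$. Ulmer~\cite[Theorem~9.2]{Ulmer} proved that
\begin{equation}\label{eq:ulmer}
R_q(d)=\sum_{e\mid d}\frac{\varphi(e)}{o_q(e)}+O(1)\qquad\text{for } d\in\cU_p,
\end{equation}
and so obtained non-isotrivial elliptic curves of arbitrarily large rank over $\F_p(t)$. Each summand is the index of a cyclic subgroup of $(\Z/e\Z)^\times$, so the rank is large when these groups are far from cyclic.

The set $\cU_p$ has density~$0$, but most integers have a substantial divisor in it. Pomerance and Shparlinski~\cite[Theorem~2]{PS} deduced that, for every $\ep>0$,
\begin{equation}\label{eq:PS}
R_q(d)\ge(\log d)^{(1/3-\ep)\log\log\log d}
\end{equation}
for almost all~$d$, meaning all $d$ outside a set of density~$0$. They left open the problem of bounding the rank from above when $d\notin\cU_p$, and to our knowledge the size of $R_q(d)$ for a typical integer~$d$ has not been determined, even conditionally. (The separate question of a typical member of~$\cU_p$, raised in~\cite{PS} under the Generalized Riemann Hypothesis, is treated in~\cite{Got}.)

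In this article we determine that size. The correct exponent is an explicit rational number $\kappa_q(d)\in[\frac13,1)$, given in Definition~\ref{def:kappa} below, which depends on~$d$ only through the powers of $2$ and $3$ that divide it. Throughout, GRH means the Riemann hypothesis for the Dedekind zeta functions of the fields $\Q(\zeta_n,p^{1/n})$.

\begin{theorem}\label{thm:main}
Fix $q$ and $\ep>0$. Almost all positive integers~$d$ satisfy
\[
R_q(d)\ge(\log d)^{(\kappa_q(d)-\ep)\log\log\log d}.
\]
Under GRH, almost all~$d$ also satisfy
\[
R_q(d)\le(\log d)^{(\kappa_q(d)+\ep)\log\log\log d}.
\]
\end{theorem}

For instance, over $\F_5(t)$, $\F_7(t)$ and $\F_{13}(t)$ we always have $\kappa_q(d)=\frac13$, so that under GRH the bound~\eqref{eq:PS} is sharp. Over $\F_{11}(t)$ it is unconditionally not sharp: almost all multiples of $144$ have exponent at least~$\frac5{12}$.

\subsection{Definition of the exponent}

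The larger exponents come from a second set of moduli that plays the same role as~$\cU_p$.

\begin{defn}\label{def:V}
Let $\cV_q$ be the set of positive multiples~$e$ of $36$ such that $p\nmid e$ and
\begin{enumerate}
\item[(V1)] $o_p(e)=6\,o_p(e/6)$;
\item[(V2)] $432^{(Q-1)/e}\equiv1\pmod p$, where $Q=q^{o_q(e)}$.
\end{enumerate}
Let $\cS_q$ be the set of members of $\cV_q$ of the form $2^a3^b$.
\end{defn}

\begin{defn}\label{def:kappa}
For $s\in\cS_q$, write $o_p(s)=2^\alpha3^\beta$, where $\alpha,\beta\ge1$ by~(V1), and put
\[
\delta(s)=\Bigl(1-\frac4{3\cdot2^\alpha}\Bigr)\Bigl(1-\frac9{8\cdot3^\beta}\Bigr).
\]
We define $\kappa_q(d)$ to be the largest of $\frac13$ and the numbers $\delta(s)$ with $s\in\cS_q$ and $s\mid d$.
\end{defn}

In particular $\kappa_q(d)=\frac13$ whenever $p\le3$ or $36\nmid d$.

\begin{ex}
The order of $432$ modulo $11$ is $5$, and $\cS_{11}=\{2^a3^b\colon a\ge4,\ b\ge2\}$. Hence $\kappa_{11}(d)=\frac13$ if $144\nmid d$. If $144\mid d$, with $2^a\parallel d$ and $3^b\parallel d$, then
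\[
\kappa_{11}(d)=\Bigl(1-\frac{16}{3\cdot2^a}\Bigr)\Bigl(1-\frac{27}{8\cdot3^b}\Bigr).
\]
\end{ex}

Over prime fields there is a simple test for this behaviour. Call a prime $p\ge5$ {\em special} if the order of $432=3\cdot12^2$ modulo~$p$ is coprime to~$6$. Every prime $p\equiv11\pmod{12}$ is special.

\begin{theorem}\label{thm:special}
If $p$ is not special, then $\kappa_p(d)=\frac13$ for every~$d$. If $p$ is special, then for each $c<1$ we have $\kappa_p(d)>c$ on a set of integers~$d$ of positive density.
\end{theorem}

\subsection{A rank formula for almost all $d$}

Theorem~\ref{thm:main} rests on an extension of Ulmer's formula beyond~$\cU_p$.

\begin{defn}\label{def:Rstar}
With $r$ running over primes, put
\[
R_q^*(d)=\sum_{\substack{e\mid d\\ e\in\cU_p\cup\cV_q}}\frac{\varphi(e)}{o_q(e)}
\qquad\text{and}\qquad
\iota(d)=\prod_{\substack{r^a\parallel d\\ r\ne p}}\frac{\varphi(r^a)}{o_p(r^a)}.
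\]
\end{defn}

\begin{ex}
For even~$n$, the number $d=\frac65(11^n-1)$ lies in $\cV_{11}$ but not in $\cU_{11}$, and $o_{11}(d)=6n$. The next theorem gives $R_{11}(d)\ge\varphi(d)/(6n)-O(1)$.
\end{ex}

\begin{theorem}\label{thm:formula}
Fix $q$ and $\ep>0$. For every~$d$ we have $R_q(d)\ge R_q^*(d)-O(1)$, and for almost all~$d$ we have
\[
R_q(d)\le R_q^*(d)+\iota(d)(\log d)^{\ep\log\log\log d}.
\]
Under GRH, $R_q(d)\sim R^*_q(d)$ as $d\to\infty$ through a set of density~$1$.
\end{theorem}

Both inequalities here are unconditional. We use GRH only to bound $\iota(d)$, and some input of this kind cannot be avoided: if $r\mid d$ and $o_p(r)$ is even, then $R_q(d)\ge(r-1)/o_p(r)-O(1)$. We know no unconditional bound for these indices that is strong enough.

\subsection{Two further applications}

Pomerance and Shparlinski~\cite[Theorem~1]{PS} showed that the mean of $R_q(d)$ over $d\le x$ is at least $x^c$ for some $c>\frac12$, and for every $c<1$ under the Elliott--Halberstam conjecture. The set $\cV_q$ leads to the following bound.

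\begin{theorem}\label{thm:average}
Let $q$ be a power of a special prime, and let $0<\theta<1$. Suppose that there are $z^{1-o(1)}$ primes $r\le z$ for which $r-1$ has no prime factor above $z^\theta$. Then
\[
\frac1x\sum_{d\le x}R_q(d)\ge x^{1-\theta-o(1)}.
\]
\end{theorem}

Baker and Harman~\cite{BH} proved the hypothesis for $\theta=0.2961$. The preprint~\cite{OAI} establishes it for every $\theta>0$. Granting that result, the mean rank for these~$q$ is $x^{1-o(1)}$, which is best possible because $R_q(d)\ll d$.

Our method also applies to the Legendre curve.

\begin{theorem}\label{thm:legendre}
For odd~$p$, Theorem~\ref{thm:main} holds for the rank of $Y^2=X(X+1)(X+t^d)$ over $\F_q(t)$, with $\kappa_q(d)$ replaced by
\[
\max\Bigl\{\frac13,\ 1-\frac4{3\,o_p(2^a)}\Bigr\},\qquad\text{where }2^a\parallel d.
\]
\end{theorem}

\subsection{Ideas of the proof and plan of the paper}

In Section~\ref{sec:gauss} we write the rank as a sum over those $e\mid d$ for which a certain product of Gauss sums is a power of~$q$. The members of $\cU_p$ and $\cV_q$ not dividing~$6$ have this property. The set $\cV_q$ is an analogue of the moduli $2(p^n-1)$ that Concei\c c\~ao, Hall and Ulmer~\cite{CHU} found for the Legendre curve, and of the moduli $3(p^n-1)$ of Davis and Occhipinti~\cite{DO}. Following Pomerance and Ulmer~\cite{PU}, we call any other modulus with this property {\em sporadic}.

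The main task is to control all sporadic divisors of a typical integer at once. We start from the classical criterion in terms of odd Dirichlet characters (see \cite{Aoki,PU}), whose usual difficulty is that Euler factors may vanish. In Section~\ref{sec:residues} we remove that difficulty by twisting with random characters of prime order~$\ell$. The outcome is that, for all but a few~$\ell$, nearly all the prime factors $r\equiv1\pmod\ell$ of a sporadic modulus satisfy a common $\ell$th power residue condition.

In Section~\ref{sec:typical} we show that a typical integer has few prime factors satisfying any one such condition. We also approximate the logarithm of each summand in~\eqref{eq:ulmer} by an additive function, following Erd\H os, Pomerance and Schmutz~\cite{EPS} as in~\cite{PS}. The logarithm of the rank then behaves like a maximum of additive functions, and $\kappa_q(d)$ records the largest of their means. Section~\ref{sec:proofs} completes the proofs.

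The letters $r$, $\ell$ and $u$ denote primes, $v_r$ is the $r$-adic valuation, and $\lambda(e)$ is the exponent of $(\Z/e\Z)^\times$. We write $\omega(e)$ for the number of primes dividing~$e$, and $\omega(e;\ell,1)$ for the number of these that are $1$ modulo~$\ell$.

\section{From ranks to Gauss sums}\label{sec:gauss}

\subsection{Contributing moduli}

Let $\chi$ be a character of $\F_Q^\times$, extended by $\chi(0)=0$. Write $g(\chi)=\sum_z\chi(z)\exp(2\pi i\operatorname{Tr}(z)/p)$ and $J(\chi,\chi')=\sum_z\chi(z)\chi'(1-z)$. When $\chi^6\ne1$, put
\[
S(\chi)=J(\chi^2,\chi)J(\chi^3,\chi^3)=\frac{g(\chi)g(\chi^2)g(\chi^3)}{g(\chi^6)},
\]
so that $|S(\chi)|=Q$. By the Hasse--Davenport lifting theorem, composing $\chi$ with the norm from an extension of degree~$n$ replaces $S(\chi)$ by $S(\chi)^n$. We refer to~\cite[Chapter~11]{BEW} for this and the other classical facts about Gauss sums.

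\begin{defn}\label{def:contributing}
Suppose that $p\nmid e$ and $e\nmid6$, and let $Q=q^{o_q(e)}$. We say that $e$ {\em contributes} if $S(\chi)=Q$ for a character~$\chi$ of $\F_Q^\times$ of order~$e$. By Galois conjugation, this then holds for all such characters. A contributing modulus outside $\cU_p\cup\cV_q$ is {\em sporadic}.
\end{defn}

The next lemma is essentially contained in~\cite{Ulmer}. We include a proof in our notation.

\begin{lemma}\label{lem:rank}
For every $d\ge1$,
\[
R_q(d)=\sum_{\substack{e\mid d\\ e\text{ \rm contributes}}}\frac{\varphi(e)}{o_q(e)}+O(1).
\]
\end{lemma}

\begin{proof}
Frobenius is an isogeny $E_d\to E_{pd}$, so we may assume that $p\nmid d$. By \cite[Proposition~6.4]{Ulmer}, the rank is then the order of vanishing at $T=1/q$ of
\[
L(T)=\exp\biggl(\sum_{n\ge1}\frac{T^n}n\sum_{\tau\in\mathbb P^1(\F_{q^n})}a_n(\tau)\biggr),
\]
where $q^n+1-a_n(\tau)$ counts the $\F_{q^n}$-points on the fibre at~$\tau$ of a minimal Weierstrass model. Our equation has $c_4=1$, so it is minimal at every finite~$\tau$. Counting solutions with $Q=q^n$ gives
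\[
\sum_{\tau\in\F_Q}a_n(\tau)=-\sum_{\substack{\chi^d=1\\ \chi\ne1}}\ \sum_{X,Y\in\F_Q}\chi(X^3-XY-Y^2).
\]
The pairs with $XY(X+Y)=0$ contribute $O(Q)$ to the inner sum, and they contribute $0$ if $\chi^6\ne1$. For the other pairs, substitute $Y=-wX$ and $X=w(w-1)z$. The argument of~$\chi$ becomes $w^3(1-w)^3z^2(1-z)$, so they contribute $J(\chi^2,\chi)J(\chi^3,\chi^3)$. If $\chi^6=1$, one of these two factors has absolute value~$1$, and the product is $O(Q)$.

Characters of order~$e$ exist on $\F_{q^n}$ exactly when $o_q(e)\mid n$, and they are lifted from $\F_{q^{o_q(e)}}$. Hence, for $0<T<1/q$,
\[
\log L(T)=\sum_{\substack{e\mid d\\ e\nmid6}}\frac1{o_q(e)}\sum_\chi\log\bigl(1-S(\chi)T^{o_q(e)}\bigr)+O\Bigl(\log\frac1{1-qT}\Bigr),
\]
where $\chi$ runs over the $\varphi(e)$ characters of order~$e$ on $\F_{q^{o_q(e)}}$ and the implied constant is absolute. Now let $T\to1/q$.
\end{proof}

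\subsection{The two standard sets}

Let $H_e$ be the subgroup of $(\Z/e\Z)^\times$ generated by~$p$. When $36\mid e$, let $W_e$ be the kernel of reduction modulo $e/6$, a cyclic group of order~$6$ containing $1\pm e/6$. Since $o_p(e)/o_p(e/6)=\#(H_e\cap W_e)$, condition (V1) says that $W_e\subseteq H_e$.

\begin{lemma}\label{lem:standard}
Every $e\in\cU_p\cup\cV_q$ with $e\nmid6$ contributes. If $e$ is sporadic, then $-1\notin H_e$, and moreover $W_e\not\subseteq H_e$ if $36\mid e$.
\end{lemma}

\begin{proof}
Suppose that $e\in\cU_p$ and $e\nmid6$. Then $o_p(e)=2\nu$ is even and $e\mid p^\nu+1$. A nontrivial character~$\chi$ of $\F_{p^{2\nu}}^\times$ of order dividing~$e$ is trivial on $\F_{p^\nu}^\times$. Summing over cosets of this subgroup gives $g(\chi)=p^\nu\chi(z_0)$, where $z_0\ne0$ has trace zero to $\F_{p^\nu}$. Thus $S(\chi)=p^{2\nu}$ when $\chi$ has order~$e$, and lifting shows that $e$ contributes.

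Next suppose that $36\mid e$ and $W_e\subseteq H_e$. Let $\chi$ have order~$e$ on $\F_Q$, where $Q=q^{o_q(e)}$, and put $\eta=\chi^{e/6}$. For $n\mid6$ and $\rho=\eta^{6/n}$, the Hasse--Davenport product formula reads
\[
g(\chi^n)=\chi(n^n)\prod_{j=0}^{n-1}g(\chi\rho^j)\bigg/\prod_{j=1}^{n-1}g(\rho^j).
\]
Applying it with $n=2,3,6$, and noting that $6^6/(2^23^3)=432$, we obtain
\[
S(\chi)=\bar\chi(432)\,\frac{g(\chi)^2g(\eta)g(\bar\eta)}{g(\chi\eta)g(\chi\bar\eta)}.
\]
Since $g(\chi^p)=g(\chi)$ and $1\pm e/6\in H_e$, both Gauss sums in the denominator equal $g(\chi)$. Also $g(\eta)g(\bar\eta)=\eta(-1)Q=Q$, because $e/6$ is even. So $S(\chi)=\bar\chi(432)Q$, and $e$ contributes if and only if (V2) holds. Both assertions follow.
\end{proof}

For $s\in\cS_q$ with $o_p(s)=2^\alpha3^\beta$, define
\[
\cP(s)=\{r\nmid6p\colon v_2(o_p(r))<\alpha,\ v_3(o_p(r))<\beta\}.
\]

\begin{lemma}\label{lem:Vstructure}
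Let $e=sk$, where $s$ has the form $2^a3^b$ and $(k,6)=1$.
\begin{enumerate}
\item If $e\in\cV_q$, then $s\in\cS_q$ and every prime factor of~$k$ lies in $\cP(s)$.
\item If $s\in\cS_q$ and $k$ is a product of distinct primes $r>p$ from $\cP(s)$, then $e\in\cV_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $36\mid s$ and $p\nmid e$. The orders $o_p(e)$ and $o_p(e/6)$ are the least common multiples of $o_p(k)$ with $o_p(s)$ and with $o_p(s/6)$, respectively. Hence $e$ satisfies (V1) if and only if $s$ does and $v_r(o_p(k))<v_r(o_p(s))$ for $r=2,3$.

Assume that this holds. Then $n=o_q(e)/o_q(s)$ is coprime to~$6$. With $Q=q^{o_q(s)}\equiv1\pmod6$, it follows that $(Q^n-1)/e$ and $(Q-1)/s$ have the same $2$-adic and $3$-adic valuations. Condition (V2), for $e$ or for~$s$, asks that the corresponding quotient be divisible by the order of $432$ modulo~$p$. The part of that order coprime to~$6$ divides $p-1$. It therefore always divides $(Q-1)/s$, and it divides $(Q^n-1)/e$ when $(k,p-1)=1$. This proves both parts.
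\end{proof}

\section{From Gauss sums to power residues}\label{sec:residues}

The results of this section hold for every modulus, with no typicality assumption. We identify each Dirichlet character with the primitive character inducing it.

\subsection{A criterion in terms of Dirichlet characters}

Put $B(z)=\{z\}-\frac12$ and $\Theta(z)=B(z)+B(2z)+B(3z)-B(6z)$.

\begin{lemma}\label{lem:stickelberger}
If $e$ contributes, then $\sum_{a\in(\Z/e\Z)^\times}\xi(a)\Theta(a/e)=0$ for every character $\xi$ modulo~$e$ with $\xi(p)=1$.
\end{lemma}

\begin{proof}
Let $Q=q^{o_q(e)}$, and fix a $p$-adic valuation~$v$ with $v(Q)=1$. For $(a,e)=1$, let $\chi$ be the $(-a(Q-1)/e)$th power of the corresponding Teichm\"uller character. By Stickelberger's theorem, for each $c\mid6$ the number $v(g(\chi^c))$ is the mean of $\{cb/e\}$ over $b\in aH_e$. Hence $v(S(\chi))-1$ is the mean of $\Theta(b/e)$ over this coset. Since $S(\chi)=Q$, that mean is~$0$. Finally, $\xi$ is constant on each coset.
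\end{proof}

\begin{lemma}\label{lem:nonvanishing}
Suppose that $p\nmid e$ and $e\nmid6$. Let $\xi$ be an odd character of conductor $f\mid e$, with $\xi(p)=1$, such that:
\begin{enumerate}
\item for each prime $r\mid6e$ with $r\nmid pf$, the order of $\xi(r)$ has an odd prime factor;
\item if $36\mid e$, then $f\nmid e/6$.
\end{enumerate}
Then $\sum_{a\in(\Z/e\Z)^\times}\xi(a)\Theta(a/e)\ne0$.
\end{lemma}

\begin{proof}
For $c\mid6$, let $\Sigma_c$ be the mean of $\xi(a)B(ca/e)$ over $a\in(\Z/e\Z)^\times$, and write $c/e=b/n$ in lowest terms. If $f\nmid n$, then $\Sigma_c=0$. If $f\mid n$, the formula for the value at~$0$ of an imprimitive $L$-function gives
\[
\Sigma_c=-\frac{\bar\xi(b)L(0,\xi)}{\varphi(n)}\prod_{r\mid n}\bigl(1-\xi(r)\bigr).
\]
As $\xi$ is odd, $L(0,\xi)\ne0$, and so $\Sigma_1\ne0$ by the first hypothesis. The same formula shows that
\begin{equation}\label{eq:gamma}
\Sigma_2=\gamma_2\Sigma_1,\qquad\Sigma_3=\gamma_3\Sigma_1,\qquad\Sigma_6=\gamma_2\gamma_3\Sigma_1,
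\end{equation}
where
\[
\gamma_r=\begin{cases}
\bar\xi(r),&\text{if }r\nmid e,\\
(r-1)/(1-\xi(r)),&\text{if }r\parallel e\text{ and }r\nmid f,\\
0,&\text{if }r\mid e\text{ and }f\nmid e/r,\\
r,&\text{if }r^2\mid e\text{ and }f\mid e/r.
\end{cases}
\]
The sum in the lemma therefore equals $\varphi(e)\Sigma_1\bigl(2-(\gamma_2-1)(\gamma_3-1)\bigr)$.

If $p\le3$, then $\gamma_p=1$ and we are done. Otherwise, in the four cases above,
\[
\gamma_2-1\in\Bigl\{\bar\xi(2)-1,\ \frac{\xi(2)}{1-\xi(2)},\ -1,\ 1\Bigr\},\qquad
\gamma_3-1\in\Bigl\{\bar\xi(3)-1,\ \frac{1+\xi(3)}{1-\xi(3)},\ -1,\ 2\Bigr\}.
\]
If the order of a root of unity~$\zeta$ has an odd prime factor, then $1\pm\zeta$ are units at every prime above~$2$. So all the listed numbers are such units, except the final~$2$. The equation $(\gamma_2-1)(\gamma_3-1)=2$ would thus put $\gamma_3$ in the fourth case. It would then give $\gamma_2=2$, which also occurs only in the fourth case. This would mean that $36\mid e$ and $f\mid e/6$, contrary to the second hypothesis.
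\end{proof}

\subsection{A restriction on sporadic moduli}

\begin{defn}\label{def:rich}
For a prime $\ell\ge5$, let $N(e;\ell,w)$ be the number of primes $r\mid e$ with $r\equiv1\pmod\ell$ such that $w$ is a nonzero $\ell$th power modulo~$r$. Let $M(e;\ell)$ be the maximum of $N(e;\ell,w)$ over
\[
w=p\qquad\text{and}\qquad w=up^n\quad(u\text{ prime},\ u\mid6e,\ u\ne p,\ 0\le n<\ell).
\]
We call $\ell$ {\em rich} for~$e$ if $\omega(e;\ell,1)\ge M(e;\ell)+2$.
\end{defn}

\begin{prop}\label{prop:rich}
If $e$ is sporadic, then the product of the primes that are rich for~$e$ is at most $\omega(e)+2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:standard}, there are odd characters modulo~$e$ that are trivial on~$H_e$. They generate the character group of $(\Z/e\Z)^\times/H_e$, so if $36\mid e$ one of them is nontrivial on~$W_e$. Choose an odd character $\xi_0$ trivial on~$H_e$, with this extra property if $36\mid e$. After discarding its components of order coprime to~$6$, we may assume that its order has no prime factor above~$3$.

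For a rich prime~$\ell$, let $m$ be the product of the primes $r\mid e$ with $r\equiv1\pmod\ell$. Let $\Psi_\ell$ be the group of characters~$\psi$ modulo~$m$ with $\psi^\ell=1$ and $\psi(p)=1$. We claim that for each prime $u\mid6e$ with $u\ne p$, the subgroup $\{\psi\in\Psi_\ell\colon\psi(u)=1\}$ is proper.
\begin{itemize}
\item Suppose that $u\nmid m$. If the subgroup were all of $\Psi_\ell$, then by duality $up^n$ would be an $\ell$th power modulo~$m$ for some $0\le n<\ell$. This contradicts richness.
\item Suppose that $u\mid m$. By richness there is a prime $r\mid m$, different from~$u$, modulo which $p$ is not an $\ell$th power. Any character of order~$\ell$ modulo~$u$ can then be multiplied by a character modulo~$r$ to give an element $\psi\in\Psi_\ell$. Its conductor is divisible by~$u$, so $\psi(u)=0$.
\end{itemize}

Now suppose that the product of the rich primes exceeds $\omega(e)+2$. Choose $\psi_\ell\in\Psi_\ell$ uniformly and independently for all rich~$\ell$. For a given~$u$, the probability that $\psi_\ell(u)=1$ for every~$\ell$ is at most $\prod\ell^{-1}$. There are at most $\omega(e)+2$ primes~$u$, so some choice avoids all of these events.

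For that choice put $\xi=\xi_0\prod_\ell\psi_\ell$. This character is odd and trivial at~$p$, and it agrees with $\xi_0$ on $W_e$ if $36\mid e$. Each $\psi_\ell$ is a power of~$\xi$, because the orders of the factors are coprime. So if $u$ does not divide the conductor of~$\xi$, then some rich prime divides the order of $\xi(u)$. Thus $\xi$ satisfies the hypotheses of Lemma~\ref{lem:nonvanishing}, which contradicts Lemma~\ref{lem:stickelberger}.
\end{proof}

\section{Additive functions and typical integers}\label{sec:typical}

Fix $0<\ep<\frac14$, let $x$ be large, and put $y=\log\log x$. Implied constants may now depend on $q$ and~$\ep$, and ``almost all $d\le x$'' allows $o(x)$ exceptions. Let $I$ be the set of primes in $(y^\ep,y^{1-\ep}]$, and define the additive function
\[
h(e)=\sum_{\ell\in I}\omega(e;\ell,1)\log\ell.
\]
We will use the estimate~\cite[Remark~1]{Pom}, uniform for $z\ge3$ and $m\ge2$,
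\begin{equation}\label{eq:mertens}
\sum_{\substack{r\le z\\ r\equiv1\ (m)}}\frac1r=\frac{\log\log z+O(\log m)}{\varphi(m)}.
\end{equation}

\subsection{Primes with prescribed orders}

Call a set $\cP$ of primes $r\nmid6p$ {\em admissible} if membership depends only on $v_2(o_p(r))$ and $v_3(o_p(r))$. Write $d_\cP$ for the product of the primes in $\cP$ that divide~$d$.

\begin{lemma}\label{lem:density}
Every admissible set $\cP$ has a density $\delta(\cP)$ among the primes, and uniformly for $\ell\in I$,
\[
\sum_{\substack{r\le x,\ r\in\cP\\ r\equiv1\ (\ell)}}\frac1r=\bigl(\delta(\cP)+o(1)\bigr)\frac y\ell.
\]
For $s\in\cS_q$ we have $\delta(\cP(s))=\delta(s)$.
\end{lemma}

\begin{proof}
For $m\mid n$, let $C(n,m)$ be the set of primes $r\equiv1\pmod n$ modulo which $p$ is an $m$th power. By \cite[Lemmas~7 and~8]{PS}, if $n\le(\log z)^{1/7}$ then $C(n,m)$ has $\operatorname{li}(z)/D(n,m)+O(z/\log^2z)$ members up to~$z$. Here $D(n,m)=m\varphi(n)$, except that this is halved when $m$ is even and $\sqrt p\in\Q(\zeta_n)$. In particular $D(n\ell,m)=(\ell-1)D(n,m)$ for $\ell\nmid2np$. We use partial summation above $\exp((n\ell)^7)$ and \eqref{eq:mertens} below it. For fixed $n$ and~$m$, this gives
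\[
\sum_{\substack{r\le x\\ r\in C(n\ell,m)}}\frac1r=\frac{y+O(\log\ell)}{(\ell-1)D(n,m)}.
\]

Fix~$j$. The indicator function of the set of $r\in\cP$ with $v_2(r-1),v_3(r-1)<j$ is, away from the primes dividing $6p$, a linear combination of those of the sets $C(n,m)$ with $n\mid6^j$. So this set has a density and satisfies the asserted estimate. The omitted primes have upper density $O(2^{-j})$, and by~\eqref{eq:mertens} they contribute $O(2^{-j}y/\ell)$ to the sum for large~$x$. Letting $j\to\infty$ proves the first assertion.

For the second we have $p\ge5$, so $D(n,m)=m\varphi(n)$ whenever $n\mid6^j$. Thus the conditions at $2$ and at~$3$ are independent. For $u\in\{2,3\}$ and $i\ge c\ge1$, the primes with $v_u(r-1)=i$ have density $u^{-i}$, and a proportion $1-u^{c-1-i}$ of them have $u^c\mid o_p(r)$. Hence $u^c\mid o_p(r)$ holds with density
\begin{equation}\label{eq:hasse}
\sum_{i\ge c}u^{-i}(1-u^{c-1-i})=\frac{u^{2-c}}{u^2-1},
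\end{equation}
a formula that goes back to Hasse. This gives the two factors of $\delta(s)$.
\end{proof}

\begin{lemma}\label{lem:TK}
Let $\cP$ be admissible. For almost all $d\le x$,
\[
\sum_{\ell\in I}\Bigl|\omega(d_\cP;\ell,1)-\frac{\delta(\cP)y}\ell\Bigr|\log\ell=o(y\log y),
\]
and hence $h(d_\cP)=\bigl((1-2\ep)\delta(\cP)+o(1)\bigr)y\log y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density} and the Tur\'an--Kubilius inequality, the mean of each absolute value over $d\le x$ is $O(\sqrt{y/\ell})+o(y/\ell)$. This is $o(y/\ell)$ uniformly for $\ell\in I$. Since $\sum_{\ell\in I}(\log\ell)/\ell\sim(1-2\ep)\log y$, Markov's inequality completes the proof.
\end{proof}

\subsection{Indices of cyclic subgroups}

Let $e\mid d$ with $p\nmid e$. For each $r^a\parallel e$, the number $\varphi(r^a)$ divides $o_p(e)\iota(d)$, and hence so does $\lambda(e)$. Since $o_p(e)\ll o_q(e)\le\lambda(e)$, we have
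\begin{equation}\label{eq:index}
\frac{\varphi(e)}{\lambda(e)}\le\frac{\varphi(e)}{o_q(e)}\ll\iota(d)\frac{\varphi(e)}{\lambda(e)}.
\end{equation}
The next two lemmas estimate the two factors on the right.

\begin{lemma}\label{lem:philambda}
For almost all $d\le x$, every divisor~$e$ of~$d$ satisfies
\[
h(e)-y\le\log\frac{\varphi(e)}{\lambda(e)}\le h(e)+3\ep y\log y.
\]
\end{lemma}

\begin{proof}
Let $n(e;\ell^a)$ be the number of invariant factors of $(\Z/e\Z)^\times$ that are divisible by $\ell^a$. Since $\lambda(e)$ is the largest invariant factor,
\[
\log\frac{\varphi(e)}{\lambda(e)}=\sum_{\ell^a}\max\{n(e;\ell^a)-1,0\}\log\ell.
\]
Let $A(e)$ be the sum of the terms with $a=1$ and $\ell\in I$, and let $A'(e)$ be the sum of the rest. For odd~$\ell$ we have $n(e;\ell)-\omega(e;\ell,1)\in\{0,1\}$ by~\cite[Lemma~2.3]{MS}, so $h(e)-y\le A(e)\le h(e)$. Also $0\le A'(e)\le A'(d)$, because $(\Z/e\Z)^\times$ is a quotient of $(\Z/d\Z)^\times$.

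For almost all $d\le x$ we have $\log(\varphi(d)/\lambda(d))\sim y\log y$ by~\cite[Theorem~2]{EPS}, and $h(d)\sim(1-2\ep)y\log y$ by Lemma~\ref{lem:TK}. Therefore $A'(d)\sim2\ep y\log y$.
\end{proof}

\begin{lemma}\label{lem:GRH}
Under GRH, $\log\iota(d)=o(y\log y)$ for almost all $d\le x$.
\end{lemma}

\begin{proof}
We have $\log\iota(d)\le\sum_{r\mid d}\log\iota(r)+\sum_{r^a\parallel d}(a-1)\log r$, and the last sum has bounded mean. By \cite[Theorem~23]{KP}, GRH implies that
\[
\#\{r\le z\colon\iota(r)\ge V\}\ll\pi(z)/V\qquad\text{for }1\le V\le\sqrt{\log z}.
\]
The primes with $\iota(r)>\sqrt{\log r}$ therefore have a convergent sum of reciprocals. So almost all $d\le x$ have no such prime factor above~$y$, and those up to~$y$ contribute $O(y)$ in total. Over the remaining primes $\sum_{r\le z}\log\iota(r)\ll\pi(z)$, so their contribution has mean $O(y)$. Markov's inequality finishes the proof.
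\end{proof}

\subsection{Proof that sporadic divisors are negligible}

The integers $w$ in Definition~\ref{def:rich} involve a prime factor~$u$ of~$d$, which may be far larger than the prime~$r$. We therefore vary $r$ when $r$ is large, and vary $u$ when $r$ is small.

\begin{lemma}\label{lem:M}
For almost all $d\le x$, we have $M(d;\ell)\le y^{1-\ep/2}/\ell$ for every $\ell\in I$.
\end{lemma}

\begin{proof}
Fix $\ell\in I$ and $0\le n<\ell$, and put
\[
j=\lceil8/\ep\rceil,\qquad K=\frac{y^{1-\ep/2}}{2\ell},\qquad\mu=\frac{y^{1-\ep}}\ell.
\]
Then $K\to\infty$ uniformly, $y/\ell^2\le\mu$, and $(\mu/K)^j\ll y^{-4}$. For a prime $u\ne p$ let $w_u=up^n$, and let $w_p=p$. Let $\cT_u$ be the set of primes $r\le x$ with $r\equiv1\pmod\ell$ modulo which $w_u$ is a nonzero $\ell$th power. Call $r\in\cT_u$ {\em large} if $r>u^{1/y}$, and {\em small} otherwise. We first show that, uniformly in~$u$,
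\begin{equation}\label{eq:large}
\sum_{r\in\cT_u\text{ large}}\frac1r\ll\mu.
\end{equation}

By~\eqref{eq:mertens}, the primes in $(u^{1/y},u^{y^3}]$ contribute $O((\log y)/\ell)$. All primes in $\cT_u$ split completely in the Galois field $F=\Q(\zeta_\ell,w_u^{1/\ell})$, which has degree $\ell(\ell-1)$ and is unramified outside $\ell pu$. Its absolute discriminant~$\Delta$ satisfies $\log\Delta\ll\ell^2\log(\ell pu)$ by~\cite[Proposition~6]{Serre}, so $\Delta\le u^{y^3}$. The Hadamard factorization of $\zeta_F$ gives the standard bound
\[
-\frac{\zeta_F'}{\zeta_F}(\sigma)\le\frac1{\sigma-1}+O(\log\Delta)\qquad(1<\sigma\le2);
\]
see~\cite{Stark}. Taking $\sigma=1+1/\log z$ with $z\ge\Delta$, we find that the primes of $\cT_u$ in $(z,z^2]$ have reciprocal sum $O(\ell^{-2})$. The range $(u^{y^3},x]$ is covered by $O(y)$ such intervals, and \eqref{eq:large} follows.

Suppose now that $N(d;\ell,w_u)>2K$. Then $d$ is divisible by $\gg K^j$ products $m=r_1\cdots r_j$ of distinct primes of $\cT_u$ that are all large or all small. If $u\in\{2,3,p\}$, there are no small primes, and by~\eqref{eq:large} the number of such $d\le x$ is $O(x(\mu/K)^j)$.

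Any other prime $u$ relevant to $M(d;\ell)$ divides~$d$ and is coprime to~$m$. The number of $d\le x$ for which some such~$u$ has $N(d;\ell,w_u)>2K$ is thus
\[
\ll\frac x{K^j}\sum_{u\le x}\sum_m\frac1{um}.
\]
By~\eqref{eq:large}, the products of large primes contribute $O(y\mu^j)$ to the double sum. For products of small primes we fix $m$ first. Then $u\ge m^{y/j}\ge m^2$, and the power residue conditions confine $u$ to $\varphi(m)/\ell^j$ reduced classes modulo~$m$. By the Brun--Titchmarsh inequality, $\sum_u1/u\ll y/\ell^j$. As $\sum_m1/m\ll(y/\ell)^j$ by~\eqref{eq:mertens}, these products also contribute $O(y\mu^j)$.

So each pair $(\ell,n)$ gives $O(x/y^3)$ exceptions, and there are at most $y^2$ pairs.
\end{proof}

\begin{prop}\label{prop:sporadic}
For almost all $d\le x$, every sporadic divisor~$e$ of~$d$ satisfies
\[
\log\frac{\varphi(e)}{\lambda(e)}\le4\ep y\log y.
\]
\end{prop}

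\begin{proof}
We may assume that $\omega(d)\le2y$, and that $d$ satisfies Lemmas~\ref{lem:philambda} and~\ref{lem:M}, as well as Lemma~\ref{lem:TK} for the set of all primes $r\nmid6p$. By Proposition~\ref{prop:rich}, at most $2/\ep$ primes in~$I$ are rich for~$e$. By Lemma~\ref{lem:TK}, they contribute at most $(2/\ep)y^{1-\ep}\log y+o(y\log y)$ to $h(e)$. Every other $\ell\in I$ has
\[
\omega(e;\ell,1)\le M(e;\ell)+1\le M(d;\ell)+1\le2y^{1-\ep/2}/\ell.
\]
Hence $h(e)=o(y\log y)$, uniformly in~$e$. Now apply Lemma~\ref{lem:philambda}.
\end{proof}

\section{Proofs of the theorems in Section~\ref{sec:intro}}\label{sec:proofs}

We keep the notation of Section~\ref{sec:typical}. Almost all $d\le x$ have at most $\exp(2y)$ divisors and satisfy $\log\log d\sim y$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}]
By Lemmas~\ref{lem:rank} and~\ref{lem:standard},
\[
R_q(d)=R_q^*(d)+\sum_{\substack{e\mid d\\ e\text{ sporadic}}}\frac{\varphi(e)}{o_q(e)}+O(1).
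\]
The sum is nonnegative. For almost all $d\le x$ it is at most $\iota(d)\exp(5\ep y\log y)$, by Proposition~\ref{prop:sporadic} and~\eqref{eq:index}. Since $\ep$ is arbitrary, this proves the two inequalities of Theorem~\ref{thm:formula}.

We next estimate $R_q^*(d)$. Let $\cP_1$, $\cP_2$, $\cP_3$ be the admissible sets on which $v_2(o_p(r))$ is $1$, $2$, and at least~$3$. By~\cite[Proposition~1]{PS}, their densities are $\frac13,\frac16,\frac16$ for odd~$p$, and $\frac7{24},\frac13,\frac1{12}$ for $p=2$. Let $\mathcal F(d)$ consist of these three sets and the sets $\cP(s)$ with $s\in\cS_q$ and $s\mid d$. By Lemma~\ref{lem:density}, the largest density of a member of $\mathcal F(d)$ is $\kappa_q(d)$, and it is not attained by~$\cP_3$.

Every odd prime $r\mid p^n+1$ has $v_2(o_p(r))=v_2(n)+1$. Together with Lemma~\ref{lem:Vstructure}(1), this shows that each divisor $e\in\cU_p\cup\cV_q$ of~$d$ has $h(e)\le h(d_\cP)$ for some $\cP\in\mathcal F(d)$. Conversely, each value $h(d_\cP)$ with $\cP\in\mathcal F(d)\setminus\{\cP_3\}$ is attained by such a divisor. Indeed, $d_{\cP_1}$ and $d_{\cP_2}$ lie in $\cU_p$ by~\cite[Lemma~4]{PS}. For $\cP(s)$ we use Lemma~\ref{lem:Vstructure}(2), noting that primes $r\le p$ do not affect~$h$.

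For fixed~$j$, all but $O(2^{-j}x)$ integers $d\le x$ have $v_2(d),v_3(d)<j$, and for these only finitely many sets occur in the families $\mathcal F(d)$. Apply Lemma~\ref{lem:TK} to each of them and let $j\to\infty$. We find that almost all $d\le x$ satisfy
\[
\max\{h(e)\colon e\mid d,\ e\in\cU_p\cup\cV_q\}=\bigl((1-2\ep)\kappa_q(d)+o(1)\bigr)y\log y.
\]
Lemma~\ref{lem:philambda} and~\eqref{eq:index} now give
\[
(\kappa_q(d)-3\ep)y\log y\le\log R_q^*(d)\le(\kappa_q(d)+4\ep)y\log y+\log\iota(d)
\]
for almost all $d\le x$. The lower bound of Theorem~\ref{thm:main} follows. Under GRH, Lemma~\ref{lem:GRH} gives the upper bound as well. It also shows, on taking $\ep<\frac1{24}$, that the sporadic sum is $o(R_q^*(d))$ for almost all~$d$.
\end{proof}

The next two proofs share a construction. For $p\ge5$ and even~$n$, put
\[
s_n=6\cdot2^{v_2(p^n-1)}3^{v_3(p^n-1)},
\]
so that $36\mid s_n$ and $s_n\ll n$. Suppose that $k\mid p^n-1$ and $(k,6(p-1))=1$, and let $e=s_nk$. Then $p^n$ generates $W_e$, so (V1) holds and $o_p(e)\le6n$. If $p$ is special, the order of $432$ modulo~$p$ divides $p-1$ and is coprime to~$e$, so (V2) holds too. Thus
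\begin{equation}\label{eq:construct}
s_nk\in\cV_q\qquad\text{if $p$ is special.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Suppose that $s\in\cS_p$ has $\delta(s)>\frac13$. Then $4\mid o_p(s)$, so $n=o_p(s/6)$ is even. As $p^n$ generates $W_s$, we have $v_r(p^n-1)=v_r(s)-1$ for $r=2,3$. Since $p^n\equiv1\pmod{12}$, it follows that $(p^{6n}-1)/s$ is coprime to~$6$. By~(V2), the prime $p$ is special.

Conversely, if $p$ is special, then $s_n\in\cS_p$ by~\eqref{eq:construct}. Along $n=6^j$ we have $\delta(s_n)\to1$, and $\kappa_p(d)\ge\delta(s_n)$ for all multiples $d$ of~$s_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
We use a construction of Erd\H os, as in~\cite[Section~3]{PS}. Fix $\theta<\theta'<1$ and put $z=(\log x)^{1/\theta'}$. Let $\mathcal Q$ be the larger half of the primes supplied by the hypothesis. It has $z^{1-o(1)}$ members, each of size $z^{1-o(1)}$. The least common multiple~$n$ of the numbers $r-1$ with $r\in\mathcal Q$ is even and is at most $z^{z^\theta}=x^{o(1)}$.

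Put $j=\lfloor\log(x/s_n)/\log z\rfloor$, and let $k$ run over the products of $j$ distinct members of~$\mathcal Q$. There are at least $(\#\mathcal Q/j)^j=x^{1-\theta'-o(1)}$ such products. Each $d=s_nk$ satisfies $x^{1-o(1)}\le d\le x$ and lies in $\cV_q$ by~\eqref{eq:construct}. By Theorem~\ref{thm:formula}, $R_q(d)\ge\varphi(d)/(6n)-O(1)=x^{1-o(1)}$. Sum over~$k$ and let $\theta'\to\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:legendre}]
Call $e>2$ {\em balanced} if $p\nmid e$ and every coset of $H_e$ has equally many elements in $(0,e/2)$ and in $(e/2,e)$. By~\cite[Theorem~2.2]{CHU} and the Frobenius isogeny, the rank is the sum of $\varphi(e)/o_q(e)$ over the balanced divisors $e$ of~$d$. Let $\cV'$ be the set of multiples $e$ of~$4$, prime to~$p$, with $1+e/2\in H_e$. Every $e>2$ in $\cU_p\cup\cV'$ is balanced, because multiplication by $-1$ or by $1+e/2$ exchanges the two intervals.

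If $e$ is balanced, the conclusion of Lemma~\ref{lem:stickelberger} holds with $2B(z)-B(2z)$ in place of $\Theta(z)$. By~\eqref{eq:gamma}, the sum in Lemma~\ref{lem:nonvanishing} becomes $\varphi(e)\Sigma_1(2-\gamma_2)$. Under the first hypothesis of that lemma, it vanishes only if $4\mid e$ and $f\mid e/2$. The proof of Proposition~\ref{prop:rich} therefore applies to every balanced $e\notin\cU_p\cup\cV'$, with $\xi_0$ now chosen nontrivial at $1+e/2$ when $4\mid e$. Proposition~\ref{prop:sporadic} follows for these~$e$.

As in Lemma~\ref{lem:Vstructure}, a number $2^bk$ with $(k,2p)=1$ and $b\ge2$ lies in $\cV'$ if and only if $o_p(2^b)=2\,o_p(2^{b-1})$ and $o_p(2^b)\nmid o_p(k)$. The computation~\eqref{eq:hasse} with $u=2$ is valid for every odd~$p$, so the admissible set of primes with $o_p(2^b)\nmid o_p(r)$ has density $1-4/(3\,o_p(2^b))$. If $2^a\parallel d$ and $o_p(2^a)>1$, the largest value of $o_p(2^b)$ that arises from a divisor of~$d$ is $o_p(2^a)$. If $o_p(2^a)=1$, then $d$ has no divisor in~$\cV'$. The proof of Theorem~\ref{thm:main} now applies with these sets in place of the sets $\cP(s)$.
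\end{proof}

\end{document}
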